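\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\VCA}{\textsc{Vertex Connectivity Augmentation}}

\begin{document}

\title{Vertex Connectivity Augmentation Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study one of the oldest questions about connectivity augmentation: how many edges have to be added to an undirected graph $G$ to make it $k$-vertex-connected? Here $G$ is arbitrary, $k$ is part of the input, and any two vertices may be joined. The problem is not known to be polynomial time solvable or \textsf{NP}-hard. The best approximation ratio known for general $k$ has been $2$, a consequence of the 1995 theorem of Frank and Jord\'an on directed graphs.

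Our main result is a deterministic polynomial time $7/4$-approximation algorithm for all $G$ and $k$. The algorithm uses splitting off and maximum flows only. Its analysis rests on a new lower bound: when the splitting process gets stuck, every solution has at least two edges for every three units of demand that remain.

We also identify an obstacle to solving the problem exactly. It contains the matroid parity problem for a family of count matroids that includes the graphic matroids and the rigidity matroids of the plane. The undirected analogue of the abstract Frank--Jord\'an covering problem contains matroid parity for all matroids.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Eswaran and Tarjan~\cite{ET76} and Plesn\'{\i}k~\cite{Ple76}, the basic task of connectivity augmentation has been to reach a prescribed connectivity with as few new edges as possible. The task has four versions, according to whether the graph is directed and whether edge or vertex connectivity is meant. Three of them are solvable in polynomial time~\cite{WN87,Fra92,FJ95}. This paper is about the fourth.

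\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\VCA\\[3pt]
\begin{tabular}{@{}p{1.3cm}p{0.85\textwidth}@{}}
\emph{Input:} & A graph $G=(V,E)$ and an integer $k$ with $1\le k\le |V|-1$.\\
\emph{Task:} & Find a set $F\subseteq\binom{V}{2}$ of minimum size such that $G+F$ is $k$-vertex-connected.
\end{tabular}
\end{minipage}}
\end{center}

Fomin, Golovach and Thilikos~\cite{FGT17} studied edge connectivity augmentation when the new edges have to form a copy of a given graph, and they proposed vertex connectivity as a direction for further work. For vertex connectivity, however, even the problem without any condition on the new edges is unresolved. Whether it is polynomial time solvable or \textsf{NP}-hard is a long-standing question~\cite{Veg11}, recently restated as open by Korhonen and Thorup~\cite{KT26}.

Little has been known about approximation either. One can replace every edge by two opposite arcs, solve the directed problem exactly~\cite{FJ95}, and forget the directions. This loses a factor of at most $2$. To our knowledge no better ratio has been obtained for general $k$; see the survey~\cite{Nut18} and the tables in~\cite{Nut19}.

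\medskip\noindent\textbf{Our results.}
We show that \VCA{} has a deterministic polynomial time $7/4$-approximation algorithm (Theorem~\ref{thm:main}). No assumption is made on $k$, on the connectivity of $G$, or on the size of the optimum.

The algorithm places tokens on the vertices so that every set with too few neighbors contains enough tokens to make up for its deficiency. It then trades two tokens for one new edge for as long as possible, and finally pays at most one edge for each remaining token. These steps are classical. What is new is Lemma~\ref{lem:stuck}: if no token can be dropped and no two tokens can be traded, then the number of tokens is at most $3/2$ times the optimum.

We do not settle the exact complexity of the problem. We do show that an exact algorithm has to go beyond ordinary matching. Matroid parity for graphic matroids and for the rigidity matroids of the plane reduces to \VCA{} (Theorem~\ref{thm:parity}). The same reduction applies to the unweighted structured problem of~\cite{FGT17} for vertex connectivity, already when the new edges have to form a matching. Moreover, the supermodularity property from which the directed case is derived cannot by itself yield an exact algorithm in the undirected case (Proposition~\ref{prop:abstract}).

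\medskip\noindent\textbf{Related work.}
Jord\'an~\cite{Jor95} gave an algorithm with additive error less than $k$ for the case when $G$ is $(k-1)$-connected, and V\'egh~\cite{Veg11} solved this case exactly. For arbitrary $G$, Jackson and Jord\'an obtained additive error $\Oh(k^2)$~\cite{JJ00} and an exact algorithm for every fixed $k$~\cite{JJ05}. The additive bound improves on the factor $2$ only when the optimum is $\Omega(k^2)$. At the other end of the range, the case $k=|V|-3$ is the maximum square-free $2$-matching problem in the complement of $G$~\cite{BK12}. Noguchi and Terao~\cite{NT26} recently gave an approximation scheme for that maximization problem. When only some pairs of vertices may be joined, augmentation is \textsf{NP}-hard; see~\cite{KT26} for parameterized algorithms and~\cite{BN26} for approximation algorithms in that setting.

Our algorithm follows the scheme of~\cite{Jor95,JJ00,JJ05}. In the language of these papers, the tokens are the edges at an auxiliary vertex, and a trade is a splitting off. The use of Mader's theorem in the last step is also taken from there. The plan of the analysis, which is to split off greedily and then prove a lower bound with factor $2/3$, is due to Nutov~\cite{Nut09}. He used it to obtain the ratio $7/4$ for covering skew-supermodular set functions by edges; see also Bern\'ath and Kir\'aly~\cite{BK12b}. These results do not apply to vertex connectivity, for two reasons. A new edge does not help a set if its other end is already a neighbor of the set. Also, two intersecting deficient sets need not admit either of the two usual uncrossings. The proof of Lemma~\ref{lem:stuck} has to deal with both phenomena.

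\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected. Throughout, $G=(V,E)$ has $n$ vertices and $1\le k\le n-1$. For $F\subseteq\binom{V}{2}$, we write $G+F$ for the graph $(V,E\cup F)$. For a function $m$ on $V$ and $A\subseteq V$, we put $m(A)=\sum_{v\in A}m(v)$, and $\chi_v$ is the indicator function of a vertex $v$.

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$, and let
\[
A^*=V\setminus(A\cup N(A)).
\]
Both notions refer to $G$ unless another graph is named. Note that $(A\cup B)^*=A^*\cap B^*$. In particular, $A\subseteq B$ implies $B^*\subseteq A^*$. A set $A$ is \emph{proper} if $A\ne\emptyset$ and $A^*\neq\emptyset$. If $A$ is proper, then so is $A^*$, and $N(A^*)\subseteq N(A)$. The \emph{deficiency} of $A$ is $\df(A)=k-|N(A)|$.

Connectivity always means vertex connectivity. Thus $G$ is \emph{$k$-connected} if and only if no proper set has positive deficiency. A \emph{solution} for $G$ is a set $F\subseteq\binom V2$ such that $G+F$ is $k$-connected, and $\opt(G)$ is the minimum size of a solution. Clearly, $\opt(G+X)\le\opt(G)$ for every $X$.

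The following inequalities are well known.

\begin{observation}\label{obs:sub}
For all $A,B\subseteq V$,
\begin{align}
|N(A)|+|N(B)|&\ge |N(A\cap B)|+|N(A\cup B)|,\label{eq:sub}\\
|N(A)|+|N(B)|&\ge |N(A\cap B^*)|+|N(B\cap A^*)|.\label{eq:posi}
\end{align}
\end{observation}

\begin{proof}
The function $|A\cup N(A)|$ is the size of a union of closed neighborhoods, so it is submodular. Subtracting $|A|$ gives~\eqref{eq:sub}. For~\eqref{eq:posi}, note that
\begin{align*}
N(A\cap B^*)&\subseteq (N(A)\cap B^*)\cup(N(A)\cap N(B))\cup(A\cap N(B)),\\
N(B\cap A^*)&\subseteq (N(B)\cap A^*)\cup(N(A)\cap N(B))\cup(B\cap N(A)).
\end{align*}
The sizes of the six sets on the right add up to $|N(A)|+|N(B)|$.
\end{proof}

Following~\cite{FJ95}, we call proper sets $A$ and $B$ \emph{dependent} if $A\cap B\ne\emptyset$ and $A^*\cap B^*\neq\emptyset$, and \emph{independent} otherwise. Independent sets may intersect.

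Let $O$ be a solution for $G$. Every edge $xy\in O$ gives two \emph{arcs} of $O$, namely $(x,y)$ and $(y,x)$. The arc $(x,y)$ \emph{leaves} a set $A$ if $x\in A$ and $y\in A^*$. If one arc leaves both $A$ and $B$, then $A$ and $B$ are dependent.

\begin{observation}\label{obs:arcs}
If $O$ is a solution for $G$ and $A$ is a proper set, then at least $\df(A)$ arcs of $O$ leave~$A$.
\end{observation}

\begin{proof}
Suppose that fewer arcs leave $A$. Since $k\le n-1$, we have $\df(A)\le |A|+|A^*|-1\le|A|\,|A^*|$. Hence there are $a\in A$ and $b\in A^*$ with $ab\notin O$. From each arc that leaves $A$ choose an end different from $a$ and $b$. The chosen vertices and $N(A)$ together are fewer than $k$ vertices, and they separate $a$ from $b$ in $G+O$. This is a contradiction.
\end{proof}

An edge of a $k$-connected graph is \emph{critical} if its deletion leaves a graph that is not $k$-connected. The only external result needed for the algorithm is the following.

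\begin{proposition}[Mader~\cite{Mad72}]\label{prop:mader}
In a $k$-connected graph, every cycle that consists of critical edges contains a vertex of degree exactly $k$.
\end{proposition}

\section{Augmenting by splitting off}\label{sec:approx}

In Subsection~\ref{sec:alg} we describe the algorithm. In Subsection~\ref{sec:lower} we prove two lower bounds on the optimum and derive the approximation ratio.

\subsection{Algorithm}\label{sec:alg}

A function $m\colon V\to\mathbb{N}_0$ is a \emph{cover} of $G$ if $m(A)\ge\df(A)$ for every proper set $A$. We think of $m(v)$ as a number of \emph{tokens} placed at $v$. The algorithm uses two operations on a graph $G$ with a cover $m$.

\begin{itemize}
\item \emph{Dropping at $v$}, where $m(v)\geq1$, replaces $m$ by $m-\chi_v$. It is \emph{admissible} if $m-\chi_v$ is a cover of $G$.
\item \emph{Splitting at $u$ and $v$}, where $u,v$ are distinct nonadjacent vertices with $m(u),m(v)\ge1$, replaces $G$ by $G+\{uv\}$ and $m$ by $m-\chi_u-\chi_v$. It is \emph{admissible} if $m-\chi_u-\chi_v$ is a cover of $G+\{uv\}$.
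\end{itemize}
A cover is \emph{minimal} if no dropping is admissible. It is \emph{stuck} if no dropping and no splitting is admissible.

\begin{lemma}\label{lem:test}
Given $G$, $k$ and $m\colon V\to\mathbb{N}_0$, one can decide whether $m$ is a cover of $G$ by $\Oh(n^2)$ maximum flow computations.
\end{lemma}

\begin{proof}
For each ordered pair $a,b$ of distinct nonadjacent vertices, we compute the minimum of $m(A)+|N(A)|$ over all $A$ with $a\in A$ and $b\in A^*$. The function $m$ is a cover if and only if all these minima are at least $k$.

We use the following network. Each $v\in V$ gives two nodes $v^-,v^+$ and an arc $v^-v^+$ of capacity~$1$. Each edge $uv\in E$ gives arcs $u^+v^-$ and $v^+u^-$ of infinite capacity. We identify $b^-$ and $b^+$ to form the sink, and add an arc of capacity $m(v)$ from $v^+$ to the sink for every $v\ne b$. The source is $a^+$.

Given a cut of finite capacity, let $A$ consist of the vertices $v$ with $v^+$ on the source side. Then $a\in A$ and $b\in A^*$, and the capacity is at least $m(A)+|N(A)|$. Conversely, if $a\in A$ and $b\in A^*$, then the cut with source side $\{v^+\mid v\in A\}\cup\{v^-\mid v\in A\cup N(A)\}$ has capacity exactly $m(A)+|N(A)|$.
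\end{proof}

The next lemma says that each token can be paid for by one edge. The argument comes from~\cite{Jor95,JJ00}, and we include it for completeness.

\begin{lemma}\label{lem:finish}
Given a cover $m$ of $G$, one can find in polynomial time a solution $F$ for $G$ with $|F|\le m(V)$.
\end{lemma}

\begin{proof}
Let $S=\{v\in V\mid m(v)\ge1\}$ and $F_0=\binom{S}{2}\setminus E$. We claim that $F_0$ is a solution. Otherwise, $G+F_0$ has disjoint nonempty vertex sets $A$ and $B$ with no edge between them, each having fewer than $k$ neighbors. In $G$, both sets are proper and have positive deficiency, so both meet $S$. This is impossible, because $S$ is a clique of $G+F_0$.

By deleting edges one at a time, we find an inclusion-wise minimal solution $F\subseteq F_0$. Every edge of $F$ is critical in $G+F$. Let $S_0\subseteq S$ consist of the vertices that are incident to $F$ and have degree exactly $k$ in $G+F$. A vertex $v\in S_0$ has degree at most $k-1\le n-2$ in $G$, so $\{v\}$ is proper. The number of edges of $F$ at $v$ is therefore $\df(\{v\})\le m(v)$. By Proposition~\ref{prop:mader}, the edges of $F$ with no end in $S_0$ form a forest on $S\setminus S_0$. Hence $|F|\le m(S_0)+|S\setminus S_0|\le m(V)$.
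\end{proof}

We can now state the algorithm.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Start with the cover that has $k$ tokens at every vertex. Apply admissible droppings until the cover is minimal.
\item Apply admissible droppings and splittings, in any order, until the cover is stuck. Let $X$ be the set of edges added by the splittings.
\item Apply Lemma~\ref{lem:finish} to $G+X$ and its stuck cover to obtain a set $F$. Return $X\cup F$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Lower bounds}\label{sec:lower}

Fix a graph $G$ and a cover $m$ of $G$. The \emph{slack} of a set $A$ is
\[
s(A)=m(A)-\df(A)=m(A)+|N(A)|-k.
\]
Proper sets have nonnegative slack. A proper set of slack $0$ is \emph{tight}. We use Observation~\ref{obs:sub} in the following form.

\begin{lemma}\label{lem:uncross}
Let $A$ and $B$ be proper sets.
\begin{itemize}
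\item[(i)] If $A$ and $B$ are dependent, then $A\cup B$ is proper and $s(A\cup B)\le s(A)+s(B)$.
\item[(ii)] If $A\cap B^*\ne\emptyset$ and $B\cap A^*\neq\emptyset$, then $m(A\setminus B^*)+m(B\setminus A^*)\le s(A)+s(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), both $A\cap B$ and $A\cup B$ are proper. By~\eqref{eq:sub}, $s(A)+s(B)\ge s(A\cap B)+s(A\cup B)$, and $s(A\cap B)\ge0$.

In case (ii), the sets $A\cap B^*$ and $B\cap A^*$ are nonempty subsets of proper sets. So they are proper and have nonnegative slack. By~\eqref{eq:posi},
\[
s(A)+s(B)\ge s(A\cap B^*)+s(B\cap A^*)+m(A\setminus B^*)+m(B\setminus A^*).\qedhere
\]
\end{proof}

Let $\T$ be the family of inclusion-wise maximal tight sets.

\begin{lemma}\label{lem:minimal}
Distinct members of $\T$ are independent. If $m$ is minimal, then every token lies in a member of $\T$, and $m(V)\le2\opt(G)$.
\end{lemma}

\begin{proof}
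The union of two dependent tight sets is tight by Lemma~\ref{lem:uncross}(i). So two dependent members of $\T$ are equal.

Suppose that $m$ is minimal and $m(v)\ge1$. Since dropping at $v$ is not admissible, $v$ lies in a tight set, and hence in a member of $\T$. Let $O$ be an optimal solution. No arc of $O$ leaves two members of $\T$, so Observation~\ref{obs:arcs} gives
\[
m(V)\le\sum_{T\in\T}m(T)=\sum_{T\in\T}\df(T)\le2|O|.\qedhere
\]
\end{proof}

The next lemma is the core of the paper. The bound of Lemma~\ref{lem:minimal} is attained only if every token lies in a single member of $\T$ and every edge of $O$ serves two tokens. When the cover is stuck, the splitting of two such tokens is blocked by some set. We show that the blocking sets require further arcs of $O$, a different one for each blocked edge.

\begin{lemma}\label{lem:stuck}
If $m$ is a stuck cover of $G$, then $m(V)\le\frac32\opt(G)$.
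\end{lemma}

\begin{proof}
Let $O$ be an optimal solution for $G$. By Lemma~\ref{lem:minimal}, every token lies in a member of $\T$. Call a token \emph{private} if it lies in exactly one member of $\T$, and \emph{shared} otherwise. Let $p$ and $h$ be the numbers of private and shared tokens, so that $m(V)=p+h$.

\medskip\noindent\emph{Assigning arcs to tokens.}
For each $T\in\T$ we have $m(T)=\df(T)$. By Observation~\ref{obs:arcs}, we can choose $m(T)$ arcs of $O$ that leave $T$. We assign them bijectively to the tokens in $T$. The members of $\T$ are pairwise independent, so no arc is chosen twice. A private token receives exactly one arc, and a shared token receives at least two. Call an arc \emph{spare} if it is not assigned, and let $r$ be the number of spare arcs. Then
\begin{equation}\label{eq:arcs}
2|O|\ge p+2h+r.
\end{equation}

Let $D$ be the set of edges of $O$ both of whose arcs are assigned to private tokens. Every other edge of $O$ has at most one arc assigned to a private token. Hence
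\begin{equation}\label{eq:private}
p\le|O|+|D|.
\end{equation}
We will show that
\begin{equation}\label{eq:key}
|D|\le r.
\end{equation}
This suffices: \eqref{eq:private} and~\eqref{eq:key} give $r\ge p-|O|$, and then~\eqref{eq:arcs} gives $3|O|\ge2(p+h)$.

\medskip\noindent\emph{A blocking set for each edge of $D$.}
We claim that for every $f=xy\in D$ there is a proper set $Q_f$ such that
\begin{equation}\label{eq:block}
s(Q_f)\le1,\qquad\text{both tokens of $f$ lie in $Q_f$},\qquad x,y\notin Q_f^*.
\end{equation}
Here the tokens of $f$ are the two private tokens to which its arcs are assigned.

Let $(x,y)$ be chosen for $T\in\T$ and assigned to a token at $u\in T$. Let $(y,x)$ be chosen for $U\in\T$ and assigned to a token at $v\in U$. Then $x\in T\cap U^*$ and $y\in U\cap T^*$. Since $T$ and $U$ are tight, Lemma~\ref{lem:uncross}(ii) gives $m(T\setminus U^*)=m(U\setminus T^*)=0$. Therefore
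\[
u\in U^*\qquad\text{and}\qquad v\in T^*.
\]
In particular, $u$ and $v$ are distinct and nonadjacent.

The splitting at $u$ and $v$ is not admissible. So some set $Q$ is proper in $G+\{uv\}$ and has negative slack after the splitting. The set $Q$ is also proper in $G$, and $s(Q)\ge0$. It contains $u$ or $v$, since otherwise the splitting does not change its slack.

Suppose that $u\in Q$ and $v\notin Q$. The splitting takes one token from $Q$, and it gives $Q$ a new neighbor if $v\in Q^*$. Hence $Q$ is tight and $v\notin Q^*$. Every tight set is contained in a member of $\T$, and $T$ is the only member that contains $u$. Thus $Q\subseteq T$ and $v\in T^*\subseteq Q^*$, a contradiction. The case $v\in Q$, $u\notin Q$ is symmetric. So $u,v\in Q$. The splitting then decreases the slack of $Q$ by exactly two, which means that $s(Q)\le1$.

Now suppose that $y\in Q^*$. Then $y\in U\cap Q^*$ and $u\in Q\cap U^*$, so Lemma~\ref{lem:uncross}(ii) applies to $Q$ and $U$. The vertex $v\in Q\cap U$ belongs to both $Q\setminus U^*$ and $U\setminus Q^*$. We obtain
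\[
2\le2m(v)\le s(Q)+s(U)\le1,
\]
a contradiction. Hence $y\notin Q^*$, and $x\notin Q^*$ by symmetry. So $Q_f=Q$ satisfies~\eqref{eq:block}.

\medskip\noindent\emph{Merging the blocking sets.}
Next we construct a partition of $D$ into classes $D_1,\dots,D_\ell$ and proper sets $J_1,\dots,J_\ell$ such that
\begin{itemize}
\item[(a)] $Q_f\subseteq J_i$ for every $f\in D_i$;
\item[(b)] $s(J_i)\le|D_i|$;
\item[(c)] every $T\in\T$ that is dependent with $J_i$ is contained in $J_i$;
\item[(d)] $J_i$ and $J_j$ are independent for $i\ne j$.
\end{itemize}
We start with a class $\{f\}$ and the set $Q_f$ for each $f\in D$. Then (a) and (b) hold. If (c) fails for $T$ and $J_i$, we replace $J_i$ by $J_i\cup T$. If (d) fails for $J_i$ and $J_j$, we merge the two classes and give the new class the set $J_i\cup J_j$. By Lemma~\ref{lem:uncross}(i), both steps keep the sets proper and preserve (a) and (b). The second step decreases the number of classes. The first keeps that number and strictly enlarges a set. So the process stops, and then (a)--(d) hold.

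\medskip\noindent\emph{Counting spare arcs.}
Fix $i$, and put $J=J_i$ and $c=|D_i|$. By Observation~\ref{obs:arcs} and (b), at least $\df(J)\ge m(J)-c$ arcs of $O$ leave $J$. We show that at most $m(J)-2c$ of them are assigned.

First, an assigned arc that leaves $J$ is assigned to a token in $J$. Indeed, it also leaves the set $T\in\T$ for which it was chosen. So $T$ and $J$ are dependent, and $T\subseteq J$ by (c).

Second, two assigned arcs that leave $J$ are assigned to different tokens. Otherwise they were chosen for distinct sets $T,T'\in\T$ that contain the same token. As we have just seen, $T,T'\subseteq J$. Then $T^*\cap (T')^*\supseteq J^*\neq\emptyset$, so $T$ and $T'$ are dependent. This contradicts Lemma~\ref{lem:minimal}.

Third, consider the tokens of the edges of $D_i$. There are $2c$ of them, because a private token receives only one arc. They lie in $J$ by~\eqref{eq:block} and (a). None of their arcs leaves $J$, because $J^*\subseteq Q_f^*$ for $f\in D_i$ and no end of $f$ is in $Q_f^*$.

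Thus the assigned arcs that leave $J$ are assigned to distinct tokens in $J$, and $2c$ of the tokens in $J$ are not among these. It follows that at least $(m(J)-c)-(m(J)-2c)=|D_i|$ spare arcs leave $J_i$. By (d), no arc leaves two of the sets $J_1,\dots,J_\ell$. Summing over $i$ gives~\eqref{eq:key} and completes the proof.
\end{proof}

The constant in Lemma~\ref{lem:stuck} cannot be improved. For $k=1$ and three isolated vertices, one token at each vertex is a stuck cover, while two edges suffice.

We now have everything needed for the main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given a graph $G$ on $n$ vertices and an integer $k$ with $1\le k\le n-1$, finds a set of at most $\frac74\opt(G)$ edges whose addition makes $G$ $k$-connected.
\end{theorem}

\begin{proof}
We run the algorithm of Subsection~\ref{sec:alg}. Its initial function is a cover, since every proper set is nonempty. Each operation removes at least one token, so there are at most $nk$ operations. Each time there are $\Oh(n^2)$ candidates, and we test them by Lemma~\ref{lem:test}. Together with Lemma~\ref{lem:finish}, this shows that the running time is polynomial and that $X\cup F$ is a solution for $G$.

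Let $m_0$ be the minimal cover of $G$ after Step~1, and let $m_1$ be the stuck cover of $G+X$ after Step~2. Every splitting removes two tokens, so Lemma~\ref{lem:minimal} gives
\[
2|X|+m_1(V)\le m_0(V)\le2\opt(G).
\]
Lemma~\ref{lem:stuck}, applied to $G+X$, gives $m_1(V)\le\frac32\opt(G+X)\le\frac32\opt(G)$. By Lemma~\ref{lem:finish},
\[
|X\cup F|\le|X|+m_1(V)=\frac{2|X|+m_1(V)}{2}+\frac{m_1(V)}{2}\le\opt(G)+\frac34\opt(G).\qedhere
\]
\end{proof}

\section{Hardness of exact augmentation}\label{sec:hard}

In the \emph{matroid parity} problem, the ground set $L$ of a matroid is partitioned into pairs. The task is to find the maximum number $\nu$ of pairs whose union is independent. We write $\bar e$ for the element paired with $e$. In this section, independence always refers to the matroid.

\subsection{Count matroids}

Let $c\ge1$ be an integer, and let every $e\in L$ be given a subset $P_e$ of size $c+1$ of a finite set $P$. For $B\subseteq L$, put $P(B)=\bigcup_{e\in B}P_e$. In the \emph{count matroid} of this system, $I\subseteq L$ is independent if
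\[
|P(B)|\ge|B|+c\qquad\text{for every nonempty }B\subseteq I.
\]
For $c=1$ these are the graphic matroids of loopless multigraphs. To obtain the generic rigidity matroid of a graph in the plane, let $c=3$, let $P$ contain two copies of every vertex, and let $P_e$ consist of the four copies of the ends of $e$. The condition above is then Laman's condition~\cite{Lam70}.

\begin{theorem}\label{thm:parity}
Given such a set system and a partition of $L\neq\emptyset$ into pairs, one can construct in polynomial time an instance $(G,k)$ of \VCA{} with
\[
\opt(G)=|L|-\nu.
\]
Moreover, this instance has an optimal solution that is a matching.
\end{theorem}

\begin{proof}
Let $W=\{w_e\mid e\in L\}$ be a set of new vertices. We construct $G$ on the disjoint union of $L$, $P$ and $W$ as follows.
\begin{itemize}
\item Make $P\cup W$ a clique.
\item Join every two vertices of $L$ that do not form a pair.
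\item Join each $e\in L$ to the vertices of $P_e$.
\end{itemize}
Let $k=|L|+c$. Then $G$ has more than $k$ vertices, and every $e\in L$ has degree $(|L|-2)+(c+1)=k-1$.

We first show that $\opt(G)\le|L|-\nu$. Let $I$ be an independent union of $\nu$ pairs, and put
\[
F=\{e\bar e\mid e\in I\}\cup\{ew_e\mid e\in L\setminus I\}.
\]
This is a matching with $\nu+(|L|-2\nu)=|L|-\nu$ edges. For a proper set $A$ of $G+F$, the clique $P\cup W$ cannot meet both $A$ and $A^*$. So it suffices to check that every nonempty $A\subseteq L$ has at least $k$ neighbors in $G+F$. This holds if $|A|=1$. If $|A|\ge2$, then every vertex of $L\setminus A$ has a neighbor in $A$, and the number of neighbors of $A$ is
\[
|L\setminus A|+|P(A)|+|A\setminus I|.
\]
We have $|P(A)|\ge|A\cap I|+c$. This follows from the independence of $I$ if $A\cap I\ne\emptyset$, and from $|P_e|=c+1$ otherwise. Hence $A$ has at least $|L|+c=k$ neighbors.

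For the converse, let $F$ be a solution. Let $I$ consist of the vertices of $L$ that are not joined to $P\cup W$ by an edge of $F$. In $G+F$, the neighborhood of a nonempty $B\subseteq I$ is contained in $(L\setminus B)\cup P(B)$. It misses $W$, so $B$ is proper, and $|L|-|B|+|P(B)|\ge k$. Thus $I$ is independent. Also, each $e\in I$ needs a new neighbor, and the only candidate is $\bar e$. So $e\bar e\in F$.

We now count the edges of $F$ pair by pair. A pair contained in $I$ accounts for its own edge. A pair with one element in $I$ accounts for its own edge and an edge to $P\cup W$. A pair disjoint from $I$ accounts for two edges to $P\cup W$. No edge is counted for two pairs, and at most $\nu$ pairs are contained in $I$. Therefore $|F|\ge|L|-\nu$.
\end{proof}

The matching in Theorem~\ref{thm:parity} lets us pass to the structured problem of~\cite{FGT17}. There one is given a second graph $H$, and the task is to map $V(H)$ injectively into $V(G)$ so that $G$ together with the image of $H$ has the required connectivity.

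\begin{corollary}\label{cor:structured}
Matroid parity for count matroids reduces in polynomial time to unweighted structured augmentation for vertex connectivity, with $k$ in the input and $H$ a matching.
\end{corollary}

\begin{proof}
Take $(G,k)$ from Theorem~\ref{thm:parity}, and let $H$ be a matching with $q\le|L|$ edges. Since $G$ has at least $2q$ vertices, every smaller matching in $\binom{V(G)}{2}$ extends to a copy of $H$. So a suitable copy of $H$ exists if and only if $\nu\ge|L|-q$.
\end{proof}

\subsection{Covering pairs of sets}

Frank and Jord\'an~\cite{FJ95} solved the directed problem through a theorem about pairs $(A,B)$ of disjoint nonempty sets. A nonnegative integer function $g$ on such pairs is \emph{crossing supermodular} if
\[
g(A,B)+g(A',B')\le g(A\cap A',B\cup B')+g(A\cup A',B\cap B')
\]
whenever both terms on the left are positive, $A\cap A'\ne\emptyset$, and $B\cap B'\neq\emptyset$. Their theorem determines the minimum number of arcs such that at least $g(A,B)$ of them go from $A$ to $B$, for every pair $(A,B)$.

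In the undirected analogue, $g$ is \emph{symmetric}, that is, $g(A,B)=g(B,A)$. We ask for the minimum number of edges such that at least $g(A,B)$ of them join $A$ to $B$, for every pair $(A,B)$. \VCA{} is a special case. The next statement shows that the analogue is intractable in general.

\begin{proposition}\label{prop:abstract}
For every matroid on a paired ground set $L$, there is a symmetric crossing supermodular function $g$ on $|L|+1$ points for which the minimum number of edges is $|L|-\nu$. Each value of $g$ can be computed with one evaluation of the rank function.
\end{proposition}

\begin{proof}
Let $\rho$ be the rank function, and let $z$ be a new point. Define
\[
g(A,\{z\})=|A|-\rho(A)\quad(\emptyset\ne A\subseteq L),\qquad\qquad g(\{e\},\{z,\bar e\})=1\quad(e\in L).
\]
Extend $g$ by symmetry, and let all other values be $0$. For two pairs of the form $(A,\{z\})$, or two of the form $(\{z\},A)$, the required inequality is the submodularity of $\rho$. In every other case in which it is required, one pair has the smaller first set and the larger second set. Then the two sides of the inequality coincide.

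Let $I$ be an independent union of $\nu$ pairs. Take the edges $e\bar e$ for $e\in I$ and $ez$ for $e\notin I$. These $|L|-\nu$ edges meet all demands, since $|A\setminus I|\ge|A|-\rho(A)$ for every $A\subseteq L$.

Conversely, suppose that $F$ meets all demands, and let $I$ be the set of elements not joined to $z$. If $I\neq\emptyset$, then $g(I,\{z\})=0$, so $I$ is independent. Also $e\bar e\in F$ for each $e\in I$. The count at the end of the proof of Theorem~\ref{thm:parity} gives $|F|\ge|L|-\nu$.
\end{proof}

Matroid parity requires superpolynomially many oracle calls for general matroids~\cite{Lov81,JK82}. So an exact polynomial time algorithm for \VCA{} would have to use more about graphs than symmetry and crossing supermodularity.

\section{Conclusion}\label{sec:conclusion}

We proved that the minimum number of edges needed to make a graph $k$-vertex-connected can be approximated within $7/4$, for every graph and every $k$. Whether the problem is polynomial time solvable remains open. By Theorem~\ref{thm:parity}, a min-max formula for it would also have to determine the optimum of matroid parity in graphic matroids and in the rigidity matroids of the plane.

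A natural intermediate question is whether the problem has a polynomial time approximation scheme. Matroid parity is no obstacle here, because local search gives such a scheme for all matroids~\cite{LSV13}. Since Lemma~\ref{lem:stuck} is tight, one could try richer operations than ours. Two candidates are trading $j+1$ tokens for $j$ edges, and undoing some splittings in order to make more.

Finally, the structured problem for vertex connectivity raised in~\cite{FGT17} is still open. Corollary~\ref{cor:structured} indicates that, when $k$ is part of the input, its unweighted version is unlikely to have a characterization by simple counting conditions like those known for edge connectivity $1$ and $2$.

\end{document}
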